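\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nz}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1: \textit{#2}}\par\medskip\noindent}

\title{Almost sure nodal asymptotics for\\ random trigonometric polynomials\\
{\normalsize A short proof by Rolle's Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be independent sequences of i.i.d.\ real random variables of mean zero and variance one, and let $\Nz(f_n,[a,b])$ count the zeros in $[a,b]\subset[0,2\pi]$ of
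\[
f_n(t):=\frac1{\sqrt n}\sum_{k=1}^n \big(a_k\cos(kt)+b_k\sin(kt)\big).
\]
For symmetric coefficients with a fourth moment, Angst and Poly proved that almost surely
\[
\frac{\Nz(f_n,[a,b])}{n}\xrightarrow[n\to+\infty]{}\frac{b-a}{\pi\sqrt3}.
\]
We give a short self-contained proof, which needs neither the symmetry nor the fourth moment. The lower bound comes from counting sign changes. The same count shows that a high derivative of $f_n$ has nearly $2n$ zeros, the most its degree allows, and Rolle's Theorem turns this into the upper bound for $f_n$. No logarithmic integrability or quantitative small ball estimate is involved.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and results}

\subsection{Introduction}

Throughout the article, $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ are two independent sequences of real random variables on a probability space $(\Omega,\mathcal F,\Pb)$. Each sequence is i.i.d., with mean zero and variance one. We put $c_k:=a_k-ib_k$, so that the polynomial under study is
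\[
f_n(t):=\frac1{\sqrt n}\sum_{k=1}^n \big(a_k\cos(kt)+b_k\sin(kt)\big)=\frac1{\sqrt n}\Re\sum_{k=1}^n c_ke^{ikt},
\]
and we write $\Nz(f,J):=\#\{t\in J:\ f(t)=0\}$. The letters $X,Y$ denote uniform points of $[0,2\pi]$, independent of each other and of the coefficients. The symbols $\Pb_X$, $\E_X$ and $\E_{X,Y}$ refer to these points only, while $\Pb$ and $\E$ refer to the coefficients only. Our subject is the main result of Angst and Poly in \cite{AP21}, whose statements we number as in the arXiv version.

\begin{theo}[Theorem 6 of \cite{AP21}]\label{theo.AP}
Assume in addition that the coefficients are symmetric and have a finite fourth moment. Then, $\Pb$ almost surely, for every $[a,b]\subset[0,2\pi]$,
\begin{equation}\label{eq.main}
\lim_{n\to+\infty}\frac{\Nz(f_n,[a,b])}{n}=\frac{b-a}{\pi\sqrt3}.
\end{equation}
\end{theo}

The corresponding asymptotics in expectation goes back to Dunnage \cite{Dun66} for Gaussian cosine polynomials. Flasche \cite{Fla17} proved it under a second moment assumption, by comparing zeros with sign changes in the manner of Erd\H os--Offord \cite{EO56} and Ibragimov--Maslova \cite{IM71}.

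The main obstacle to \eqref{eq.main} is that a few windows of length $1/n$ might hold a positive proportion of the zeros. In \cite{AP21}, the normalized number of zeros is written as the $\E_X$ mean of the number of zeros in a window based at $X$. A functional central limit theorem gives the limit law of this local count, and it remains to prove its uniform integrability. This is done by combining a rate of convergence, obtained by Stein's method, with the logarithmic integrability theorem of Nazarov, Nishry and Sodin \cite{NNS14}, which is the reason for the symmetry assumption. Later works on related models, such as \cite{ANP24,APP26}, also derive uniform integrability from anti-concentration estimates.

Another route is due to Nguyen and Zeitouni \cite{NZ19}. They prove exponential concentration of $\Nz(f_n,[0,2\pi])$ for bounded or log-Sobolev coefficients, and indicate polynomial bounds when enough moments are finite. Together with the asymptotics of the mean, this gives \eqref{eq.main} on the full period for such coefficients. Their proof combines a root repulsion estimate, the large sieve, concentration of measure and a multiscale analysis of the windows with many zeros.

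\medskip
Here we remove the obstacle by a counting argument, based on the fact that a non-zero trigonometric polynomial of degree at most $n$ has at most $2n$ zeros per period. Besides the law of large numbers, the only probabilistic input is a qualitative central limit theorem, which we state next and prove in full.

\subsection{A weighted Salem--Zygmund Theorem}

For a continuous function $w:[0,1]\to\mathbb C$ and an interval $J\subset[0,2\pi]$, set
\[
f_n^w(t):=\frac1{\sqrt n}\Re\sum_{k=1}^n w\Big(\frac kn\Big)c_ke^{ikt},
\qquad
\Psi_n(w,J):=\E_X\Big[\one_J(X)\,e^{if_n^w(X)}\Big].
\]

\begin{theo}\label{theo.SZ}
$\Pb$ almost surely, for all such $w$ and $J$,
\begin{equation}\label{eq.SZ}
\lim_{n\to+\infty}\Psi_n(w,J)=\Pb_X(J)\,\exp\Big(-\frac12\int_0^1|w(u)|^2du\Big).
\end{equation}
\end{theo}

This is a routine variant of the theorem of Salem and Zygmund \cite{SZ54}. Its proof, in Section \ref{sec.SZ}, is the second moment argument of \cite[Sections 2.2 and 2.3]{AP21} followed by a truncation.

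\subsection{Application to the number of real zeros}

We prove Theorem \ref{theo.AP} in the following stronger form.

\begin{theo}\label{theo.main}
Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be independent sequences of i.i.d.\ real random variables of mean zero and variance one. Then, $\Pb$ almost surely, \eqref{eq.main} holds for every $[a,b]\subset[0,2\pi]$. In particular, $\Nz(f_n,[0,2\pi])/n\to2/\sqrt3$ almost surely.
\end{theo}

The proof occupies Section \ref{sec.zeros}, and its plan is the following. By Theorem \ref{theo.SZ}, sign changes across windows of length $h/n$, with $h$ small, detect about $2\kappa_rn$ zeros of the derivative $f_n^{(r)}$, where
\[
\kappa_r:=\sqrt{\frac{2r+1}{2r+3}},\qquad r\ge0.
\]
For $r=0$ this is the lower bound. Since $f_n^{(r)}$ has at most $2n$ zeros, at most about $2(1-\kappa_r)n$ of them go undetected. Rolle's Theorem shows that $f_n$ has no more undetected zeros than $f_n^{(r)}$, up to an error which is negligible for small $h$. As $\kappa_r\to1$, the upper bound follows.

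\begin{rem}
Several ingredients are borrowed. The random window and the identity in \eqref{eq.mean} come from \cite[Lemma 3]{AP21}. Lemmas \ref{lem.sign} and \ref{lem.B} are analogues under $\Pb_X$ of estimates that Flasche \cite{Fla17} proves under $\Pb$, following \cite{IM71}. He also uses Rolle's Theorem to pass to a derivative, the twentieth, in order to benefit from a better small ball bound. For Gaussian coefficients, the fact that high derivatives have almost only real zeros is studied by Farmer and Yerrington \cite{FY06}. The step which, to our knowledge, is new is to play the sign changes of $f_n^{(r)}$ against its degree, through Lemma \ref{lem.key}. It takes the place of all the anti-concentration estimates.
\end{rem}

\section{Proof of the weighted Salem--Zygmund Theorem}\label{sec.SZ}

We shall use Parseval's identity and the strong law of large numbers, in the form
\begin{equation}\label{eq.parseval}
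\E_X\Big[\Big(\Re\sum_{k=1}^n\gamma_ke^{ikX}\Big)^2\Big]=\frac12\sum_{k=1}^n|\gamma_k|^2,
\qquad
V_n:=\frac1{2n}\sum_{k=1}^n|c_k|^2\xrightarrow[n\to+\infty]{\Pb\text{ a.s.}}1 .
\end{equation}
Since $|e^{ix}-e^{iy}|\le|x-y|$, replacing $f_n^w$ by another real function changes $\Psi_n(w,J)$ by at most the $L^2(\Pb_X)$ distance between the two functions.

\begin{proof}[Proof of Theorem \ref{theo.SZ}]
By the last observation,
\[
|\Psi_n(w,J)-\Psi_n(\tilde w,\tilde J)|\le\sqrt{V_n}\,\|w-\tilde w\|_\infty+\Pb_X(J\triangle\tilde J).
\]
It therefore suffices to treat a countable dense family of weights and the intervals with rational endpoints. So we may fix $w$ and $J$, and write $\Psi_n:=\Psi_n(w,J)$. In the first two steps, we assume that $\E|c_1|^3<\infty$.

\step{1}{convergence along the cubes}
For $z\in\mathbb C$, the variable $\Re(c_kz)=a_k\Re z+b_k\Im z$ is centered with variance $|z|^2$. By Taylor's formula, $\E[e^{i\Re(c_kz)}]$ and $e^{-|z|^2/2}$ are both equal to $1-|z|^2/2+O(|z|^3)$. Both lie in the closed unit disc, so taking products gives
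\begin{equation}\label{eq.char}
\Big|\E\Big[e^{i\Re\sum_{k}c_kz_k}\Big]-e^{-\frac12\sum_{k}|z_k|^2}\Big|\le C\sum_{k}|z_k|^3 .
\end{equation}
Set
\[
K_n(t):=\frac1n\sum_{k=1}^n\Big|w\Big(\frac kn\Big)\Big|^2\cos(kt),\qquad \ell_n:=e^{-K_n(0)/2}.
\]
We apply \eqref{eq.char} with $z_k=n^{-1/2}w(k/n)e^{ikx}$, and then with $z_k=n^{-1/2}w(k/n)(e^{ikx}-e^{iky})$. Uniformly in $x$ and $y$, we obtain
\[
\E\big[e^{if_n^w(x)}\big]=\ell_n+O(n^{-1/2}),\qquad
\E\big[e^{i(f_n^w(x)-f_n^w(y))}\big]=e^{K_n(x-y)-K_n(0)}+O(n^{-1/2}).
\]
Expanding the square and using Fubini's Theorem, we deduce that
\begin{align*}
\E\big|\Psi_n-\Pb_X(J)\ell_n\big|^2
&=\E_{X,Y}\Big[\one_J(X)\one_J(Y)\big(e^{K_n(X-Y)-K_n(0)}-e^{-K_n(0)}\big)\Big]+O(n^{-1/2})\\
&\le\E_{X,Y}|K_n(X-Y)|+O(n^{-1/2}),
\end{align*}
because the exponential is $1$-Lipschitz on $(-\infty,0]$. By Parseval's identity, we have $\E_{X,Y}[K_n(X-Y)^2]\le\|w\|_\infty^4/(2n)$. The bound is thus $O(n^{-1/2})$, which is summable along $n=j^3$. Since $K_n(0)\to\int_0^1|w|^2$, the convergence \eqref{eq.SZ} holds almost surely along the cubes.

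\step{2}{filling the gaps}
Let $m$ be the largest cube not exceeding $n$. Then $m/n\to1$, and since $w$ is uniformly continuous,
\[
\delta_n:=\max_{k\le m}\big|w(k/n)-\sqrt{n/m}\;w(k/m)\big|\longrightarrow0 .
\]
Separating the frequencies $k\le m$ from the others in \eqref{eq.parseval}, we get almost surely
\[
|\Psi_n-\Psi_m|^2\le\E_X\big[(f_n^w(X)-f_m^w(X))^2\big]\le\delta_n^2V_n+\|w\|_\infty^2\Big(V_n-\frac mnV_m\Big)\longrightarrow0 .
\]
This proves \eqref{eq.SZ} when $\E|c_1|^3<\infty$, which already covers the setting of Theorem \ref{theo.AP}.

\step{3}{removing the third moment}
For a large integer $M$, let $a_k^M$ and $b_k^M$ be the variables $a_k\one_{|a_k|\le M}$ and $b_k\one_{|b_k|\le M}$, centered and scaled to unit variance. Define $c_k^M$ and $\Psi_n^M$ accordingly. Steps 1 and 2 apply to $\Psi_n^M$, and the limit does not depend on $M$. By Parseval's identity and the law of large numbers, almost surely, for all such $M$,
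\[
\limsup_{n\to+\infty}|\Psi_n-\Psi_n^M|^2\le\tfrac12\|w\|_\infty^2\,\E|c_1-c_1^M|^2 .
\]
The right-hand side tends to zero as $M\to+\infty$, which ends the proof.
\end{proof}

\section{Proof of the almost sure nodal asymptotics}\label{sec.zeros}

We now prove Theorem \ref{theo.main}. Fix a realization of the coefficients for which $V_n\to1$ and the conclusion of Theorem \ref{theo.SZ} holds. From here on, $X$ is the only source of randomness. We take $n$ so large that $V_n>0$. Then each derivative $f_n^{(r)}$, $r\ge0$, is a non-zero trigonometric polynomial of degree at most $n$, and so has at most $2n$ zeros in $[0,2\pi)$.

\subsection{Zeros and sign changes in a random window}

Let $0<h<1$ and $g_n(t):=f_n(X+t/n)$. For an integer $r\ge0$, we define the following variables, leaving implicit their dependence on $n$ and $h$:
\[
Z_r:=\Nz\big(g_n^{(r)},[0,h]\big),\qquad S_r:=\one\big\{g_n^{(r)}(0)\,g_n^{(r)}(h)<0\big\}.
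\]
The intermediate value theorem gives $S_r\le Z_r$. Modulo $2\pi$, a given point lies in the window $[X,X+h/n]$ with probability $h/(2\pi n)$. Summing over the zeros of $f_n^{(r)}$, we find
\begin{equation}\label{eq.mean}
\frac{2\pi}{h}\,\E_X[Z_r]=\frac{\Nz\big(f_n^{(r)},[0,2\pi)\big)}{n}\le2 .
\end{equation}

\begin{lem}\label{lem.sign}
For every $r\ge0$ and every interval $J\subset[0,2\pi]$, of length $|J|$,
\[
\lim_{h\to0}\ \lim_{n\to+\infty}\ \frac{2\pi}{h}\,\E_X\big[\one_J(X)S_r\big]=\frac{|J|}{\pi}\,\kappa_r .
\]
\end{lem}

\begin{proof}
We may assume that $|J|>0$. For $\lambda,\mu\in\R$, we have $\lambda g_n^{(r)}(0)+\mu g_n^{(r)}(h)=f_n^w(X)$ with $w(u)=(iu)^r(\lambda+\mu e^{ihu})$, and
\[
\int_0^1|w(u)|^2du=\frac{\lambda^2+\mu^2+2\lambda\mu\cos\theta}{2r+1},
\]
where $\theta\in(0,\pi)$ is defined by
\[
\cos\theta=(2r+1)\int_0^1u^{2r}\cos(hu)\,du=1-\frac{\kappa_r^2h^2}{2}+O(h^4).
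\]
By Theorem \ref{theo.SZ} and L\'evy's continuity theorem, conditionally on $X\in J$,
\[
\sqrt{2r+1}\,\big(g_n^{(r)}(0),g_n^{(r)}(h)\big)\xrightarrow[n\to+\infty]{\text{law}}\big(G_1,\ G_1\cos\theta+G_2\sin\theta\big),
\]
where $(G_1,G_2)$ is a standard Gaussian vector. The two limit coordinates are almost surely non-zero. They have opposite signs exactly when $(G_1,G_2)$ lies in one of two opposite sectors of angle $\theta$, and by rotation invariance this has probability $\theta/\pi$ (Sheppard's formula). Hence $\E_X[\one_J(X)S_r]\to\frac{|J|}{2\pi}\cdot\frac\theta\pi$. Finally, $\theta/h\to\kappa_r$ as $h\to0$.
\end{proof}

\subsection{Comparison with a derivative}

The difference $Z_r-S_r$ is the number of zeros in the window that the sign test misses. Let $B$ be the event that each of the two functions $g_n$ and $g_n'$ has a zero in $[0,h]$. The next inequality is the core of the argument.

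\begin{lem}\label{lem.key}
For every $r\ge0$, $\Pb_X$ almost surely,
\[
Z_0-S_0\le Z_r-S_r+(r+1)\one_B .
\]
\end{lem}

\begin{proof}
We discard the finitely many values of $X$ for which $g_n(0)g_n(h)=0$. Outside $B$, the function $g_n$ is zero-free or strictly monotone on $[0,h]$, so that $Z_0-S_0=0\le Z_r-S_r$. On $B$, we use $Z_0\le Z_r+r$, which is Rolle's Theorem applied $r$ times, together with $S_r-S_0\le1$.
\end{proof}

\begin{lem}\label{lem.B}
We have $\displaystyle\limsup_{n\to+\infty}\Pb_X(B)\le2h^{4/3}$.
\end{lem}

\begin{proof}
On $B$, integrating from a zero of $g_n$ and then from a zero of $g_n'$ gives
\[
|g_n(0)|\le h\max_{[0,h]}|g_n'|\le h\int_0^h|g_n''(t)|\,dt=:R .
\]
By \eqref{eq.parseval}, $\E_X[g_n''(t)^2]\le V_n$ for all $t$, so the Cauchy--Schwarz inequality yields $\E_X[R^2]\le h^4V_n$. By Markov's inequality,
\[
\Pb_X(B)\le\Pb_X\big(|g_n(0)|\le h^{4/3}\big)+\Pb_X\big(R>h^{4/3}\big)\le\Pb_X\big(|g_n(0)|\le h^{4/3}\big)+h^{4/3}V_n .
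\]
Theorem \ref{theo.SZ} with constant weights shows that $g_n(0)$ converges in law to a standard Gaussian variable. The density of the latter is less than $1/2$, and $V_n\to1$, so the claim follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theo.main}]
We bound the number of zeros from below on every interval, and from above on the full period.

\step{1}{lower bound}
Let $J=[a,b]$. If $X\in J$ and $S_0=1$, then $[X,X+h/n]$ contains either the point $b$ or a zero of $f_n$ lying in $J$. Therefore
\[
\E_X\big[\one_J(X)S_0\big]\le\frac{h}{2\pi n}\big(\Nz(f_n,J)+1\big).
\]
Since $\kappa_0=1/\sqrt3$, Lemma \ref{lem.sign} gives
\begin{equation}\label{eq.lower}
\liminf_{n\to+\infty}\frac{\Nz(f_n,[a,b])}{n}\ge\frac{b-a}{\pi\sqrt3}.
\end{equation}

\step{2}{upper bound on the full period}
We take expectations in Lemma \ref{lem.key}, multiply by $2\pi/h$, and apply \eqref{eq.mean} to both $Z_0$ and $Z_r$:
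\[
\frac{\Nz(f_n,[0,2\pi))}{n}\le\frac{2\pi}{h}\E_X[S_0]+\Big(2-\frac{2\pi}{h}\E_X[S_r]\Big)+\frac{2\pi(r+1)}{h}\,\Pb_X(B).
\]
Keeping $r$ fixed, let $n\to+\infty$ and then $h\to0$. The last term disappears by Lemma \ref{lem.B}, and the endpoint $2\pi$ adds at most one zero. By Lemma \ref{lem.sign} with $J=[0,2\pi]$, we are left with
\[
\limsup_{n\to+\infty}\frac{\Nz(f_n,[0,2\pi])}{n}\le2\kappa_0+2(1-\kappa_r).
\]
This holds for every $r$, and $\kappa_r\to1$ as $r\to+\infty$. Hence
\begin{equation}\label{eq.upper}
\limsup_{n\to+\infty}\frac{\Nz(f_n,[0,2\pi])}{n}\le\frac2{\sqrt3}.
\end{equation}

\step{3}{upper bound on a subinterval}
For $[a,b]\subset[0,2\pi]$, we have
\[
\Nz(f_n,[a,b])\le\Nz(f_n,[0,2\pi])-\Nz(f_n,[0,a])-\Nz(f_n,[b,2\pi])+2 .
\]
Applying \eqref{eq.upper} to the first term and \eqref{eq.lower} to the next two, we get
\[
\limsup_{n\to+\infty}\frac{\Nz(f_n,[a,b])}{n}\le\frac{2\pi-a-(2\pi-b)}{\pi\sqrt3}=\frac{b-a}{\pi\sqrt3}.
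\]
With \eqref{eq.lower}, this is \eqref{eq.main}. The realization was fixed before the interval was chosen, so the convergence holds almost surely for all intervals at once.
\end{proof}

\begin{rem}
The proof is unchanged if zeros are counted with multiplicity. Indeed, the bound $2n$ and the inequality $Z_0\le Z_r+r$ remain true, and outside $B$ any zero of $g_n$ in $[0,h]$ is simple. On the other hand, the argument controls only the mean of the local count, which is all that \eqref{eq.main} requires. It does not give the convergence of the higher moments of that count, which \cite{AP21} obtains along the way.
\end{rem}

\end{document}
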